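\documentclass[10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\title{Jets along Discrete Valuations and Noetherian Domains\\ in Two-Dimensional Function Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\Pic}{Pic}
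\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be the function field of an arithmetic surface, or of a surface over a perfect field. We classify the Noetherian domains with quotient field $F$, without assuming that they are integrally closed. Such a domain has two invariants: its integral closure, which is a Krull domain $S$, and a positive integer $m_W$ for each residually algebraic essential valuation $W$ of $S$. Over each prime of the base, the domain agrees up to a finite extension with the ring of elements of $S$ whose first $m_W-1$ derivatives satisfy a fixed bound at each $W$. All values of the invariants occur. This describes every Noetherian ring between $\Z[X]$ and $\Q(X)$. Those contained in $\Q[X]$ are obtained from balls of $\C_p$, points of $\C_p$ with multiplicities, and congruence conditions. Their Picard groups are countable direct sums of cyclic and quasicyclic groups, and every such group is a direct summand of one of these Picard groups.

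\medskip
\noindent Keywords: Noetherian overring, residually algebraic extension, integer-valued polynomial, formal fibre, Picard group.

\medskip
\noindent MSC Primary 13E05, 13F20, 13F30, 13B22, 13B35, 13C20.
\end{abstract}

\subsection*{Introduction}

A basic question of commutative algebra asks which rings lie between a Noetherian domain and its quotient field (\cite[Question 1.1]{HRW}). In dimension one they are all Noetherian, by the Krull--Akizuki theorem. In dimension two this fails, and the work on classification has concentrated on integrally closed rings (for example, \cite{Hei,HO,LT}). Heinzer \cite{Hei} proved that the integrally closed Noetherian overrings of a two-dimensional Noetherian domain are just its Krull overrings. Peruginelli \cite{Per2} used stacked pseudo-convergent sequences to show that each residually algebraic DVR of $\Q(X)$ over $\Z_{(p)}$ is given by evaluation at a point of $\C_p$. From this he obtained all the Dedekind domains between $\Z[X]$ and $\Q[X]$, completing \cite{Per1}. Chang and Peruginelli \cite{CP} then described all the integrally closed Noetherian domains in that interval.

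Here we remove the hypothesis of integral closure. We also replace $\Q[X]$ by $\Q(X)$, and in fact by the function field $F$ of any arithmetic surface or any surface over a perfect field. The obstacle is that the integral closure $S$ of a Noetherian domain $R$ need not be a finite $R$-module, even locally, so $R$ cannot be recovered from $S$ by a conductor square. We show that a single construction accounts for this. For $F=\Q(X)$, and for a point $\alpha\in\C_p$ as in \cite{Per2}, it is the \emph{jet ring}
$$\Big\{\phi\in\Q(X)\ \Big|\ p^{in}\,\frac{\phi^{(i)}(\alpha)}{i!}\in\O_p\ \text{ for }0\leq i<m\Big\},$$
where $\O_p$ is the valuation ring of $\C_p$. Call a ring \emph{standard} if it arises from a Krull domain over $\Z_{(p)}$ on replacing each residually algebraic essential valuation ring by a jet ring. Our main result (Theorem \ref{main}) says that $R$ is Noetherian if and only if $S$ is a Krull domain and, for each prime $p$, some standard ring is a finite extension of $R_{(p)}$. The multiplicities $m$ are invariants of $R$ and can be prescribed freely. Theorem \ref{overrings} turns this into a list of all the Noetherian overrings of $\Z[X]$, or of any normal affine surface of the above kinds.

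It follows that the generic formal fibres of all these rings have embedding dimension at most one. This is false in the next dimension (Remark \ref{sharp}). We also determine the completions of the one-dimensional Noetherian local domains with quotient field $\Q(X)$ and residue field algebraic over $\F_p$. For the rings inside $\Q[X]$ we find the structure of the Picard group. Our realization result for these groups is complete only up to direct summands (Theorem \ref{picard}).

Several ingredients are known. Derivations were used to construct analytically ramified rings by Ferrand and Raynaud \cite{FR}, Goodearl and Lenagan \cite{GL} and Olberding \cite{Olb}, and jet rings belong to that family of constructions. Heinzer, Rotthaus and Sally \cite{HRS} related birationally dominating local rings to generic formal fibres. Lemma \ref{patch} is a version of the flatness criterion of \cite{HRWbook}, and Lemma \ref{nopoints} uses the method of \cite{HHS}. Our contribution is to show that these constructions exhaust the Noetherian domains with quotient field $F$, to identify the invariants, and to prove that the local data can be chosen independently.

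Section \ref{prelim} contains notation and the flatness criterion. In Section \ref{class} we construct the standard rings and prove the classification, first over one prime and then globally. Section \ref{poly} treats the rings between $\Z[X]$ and $\Q[X]$.

\section{Preliminaries}\label{prelim}

\subsection{Domains of a two-dimensional function field}

Let $Z$ be either $\Z$ (the \emph{arithmetic case}) or $k[t]$ with $k$ a perfect field (the \emph{geometric case}). Let $K$ be its quotient field, and let $F$ be a finitely generated extension of $K$ of transcendence degree one. A \emph{domain of $F$} is a $Z$-subalgebra with quotient field $F$. Every $k$-algebra whose quotient field is a function field in two variables over $k$ is of this form: take for $t$ any of its transcendental elements.

The letter $p$ denotes a prime element of $Z$, taken up to units, and $R_{(p)}=(Z\setminus pZ)^{-1}R$. A ring extension is \emph{finite} if it is finite as a module. A \emph{model} is an integrally closed domain of $F$ which is finitely generated over $Z$. It has dimension two and is regular outside finitely many maximal ideals. We use the following standard facts (see \cite{Bou,Mat,Nag}).

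\begin{itemize}
\item[(F1)] The integral closure of a Noetherian domain is a Krull domain (Mori--Nagata). A Krull overring of a two-dimensional Noetherian domain is Noetherian (\cite[Theorem 9]{Hei}).
\item[(F2)] If $R\subseteq T$ is finite, then $R$ is Noetherian if and only if $T$ is (Eakin--Nagata).
\item[(F3)] A domain essentially of finite type over $Z$ has finite integral closure. If the domain is local, the completion of its integral closure is normal.
\item[(F4)] An overring of a Dedekind domain is a Dedekind domain or a field, and its prime ideals are extended.
\item[(F5)] If $R$ is a Noetherian domain and $0\neq p\in R$, then $R=R[1/p]\cap\bigcap_{P\in\Ass(R/pR)}R_P$.
\item[(F6)] The residue field of a DVR of $F$ lying over $Z_{(p)}$ is either algebraic over $Z/pZ$, or finitely generated of transcendence degree one over it. In the first case the DVR is called \emph{residually algebraic}.
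\end{itemize}

Every domain $R$ of $F$ contains a finitely generated one. By (F3), some finite extension of $R$ in $F$ therefore contains a model. In particular, every Krull domain of $F$ contains a model and is Noetherian.

A \emph{point} of a Krull domain $S$ of $F$ is a residually algebraic DVR of the form $W=S_{\n_W}$, where $\n_W$ is a height-one prime containing some $p$. The ideal $\n_W$ is maximal, and only finitely many points lie over a given $p$.

\subsection{A criterion for the Noetherian property}

\begin{Lem}\label{patch}
Let $\tau:\Lambda\to B$ be a flat ring homomorphism with $\Lambda$ Noetherian, and let $p$ be a unit of $\Lambda$. Let $A\subseteq B$ be a Noetherian subring containing $\tau(p)$, with $B=A[1/\tau(p)]$. Suppose that $\tau(\Lambda)$ is dense, that is, $B=\tau(\Lambda)+\tau(p)^rA$ for all $r$. Then $T=\tau^{-1}(A)$ is Noetherian, $T[1/p]=\Lambda$, and $T/p^rT\cong A/p^rA$ for all $r$.
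\end{Lem}
\begin{proof}
Clearly $T[1/p]=\Lambda$. The map $T/p^rT\to A/p^rA$ is injective by the definition of $T$ and surjective by density. If a $T$-module $M$ is killed by $p^r$, then
$$\Tor_i^T(M,A)=\Tor_i^{T/p^rT}(M,A/p^rA)=0\qquad(i>0),$$
because $p$ is a non-zero-divisor on $T$ and on $A$. The same vanishing follows for all $p$-power torsion modules. For arbitrary $M$, the kernel and cokernel of $M\to M[1/p]$ are such modules, and $\Tor_1^T(M[1/p],A)=\Tor_1^\Lambda(M[1/p],B)=0$. Hence $\Tor_1^T(M,A)=0$.

Thus $T\to\Lambda\times A$ is flat. It is surjective on spectra, since $T/pT=A/pA$ and $T[1/p]=\Lambda$. The Noetherian property descends along it.
\end{proof}

\section{Noetherian domains with quotient field $F$}\label{class}

\subsection{Jet rings and standard rings}

Let $W$ be a residually algebraic DVR of $F$ over $Z_{(p)}$. We write $O_W$ for its completion and $L_W$ for the quotient field of $O_W$. Fix a uniformizer $\pi_W\in W$. Put $K_W=\Q$ in the arithmetic case and $K_W=k(\pi_W)$ in the geometric case. The extension $F/K_W$ is separable: in characteristic $\ell>0$, the field $k$ is perfect and $\pi_W$ is not an $\ell$-th power.

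Fix $X_W\in F$ such that $F/K_W(X_W)$ is finite and separable. There is a unique $K_W$-homomorphism
$$F\to F[[\e]],\qquad f\mapsto\sum_{i\geq0}\partial_i(f)\,\e^i,$$
with $\partial_0=\mathrm{id}$ and $X_W\mapsto X_W+\e$. For $F=\Q(X)$ we always take $X_W=X$, so that $\partial_if=f^{(i)}/i!$.

\begin{Def}
For $m\geq1$ and $n\geq0$, the \emph{jet ring} $J(W,m,n)$ is
$$\{f\in F\mid p^{in}\partial_i(f)\in W\text{ for }0\leq i<m\}.$$
It is the preimage of $O_W[\e]/(\e^m)$ under the homomorphism
$$\tau_W:F\to L_W[\e]/(\e^m),\qquad \tau_W(f)=\sum_{i<m}p^{in}\partial_i(f)\,\e^i.$$
\end{Def}

These rings are local and increase with $n$. Their union is $W$, and $J(W,1,n)=W$. A finitely generated $Z$-subalgebra of $W$ lies in $J(W,m,n)$ for all large $n$.

\begin{Def}
Let $S\supseteq Z_{(p)}$ be a Krull domain of $F$, and let an integer $m_W\geq1$ be given for each point $W$ of $S$. A \emph{standard ring of type} $(S,(m_W))$ is a ring
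$$T=S\cap\bigcap_W J(W,m_W,n),$$
where $n$ is large enough that $Z\subseteq T$. Then $Z_{(p)}\subseteq T$. In the arithmetic case any $n\geq0$ is allowed.
\end{Def}

Each $\n_W$ is an isolated point of $\operatorname{Spec}(S/pS)$. So the $p$-adic completion of $S$ splits as $\widehat S=S^\flat\times\prod_WO_W$. We set
$$A=S^\flat\times\prod_WO_W[\e]/(\e^{m_W}),\qquad B=S^\flat[1/p]\times\prod_WL_W[\e]/(\e^{m_W}),$$
and let $\tau:S[1/p]\to B$ be given by the natural map and the maps $\tau_W$. Since $\tau_W(p)$ differs from the constant $p$ by a nilpotent, $B=A[1/\tau(p)]$, and the groups $\tau(p)^rA$ define the natural topology of $B$.

\begin{Lem}\label{dense}
The image of $\tau$ is dense in $B$.
\end{Lem}
\begin{proof}
Let $\Lambda=S[1/p]$ and let $C$ be the closure of $\tau(\Lambda)$. The ring $\Lambda$ is dense in $\widehat S[1/p]$, and $B\to\widehat S[1/p]$ has nilpotent kernel. An element of $B$ whose image lies in $p\widehat S$ is therefore topologically nilpotent.

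Let $e$ be the idempotent of one of the displayed factors of $B$. Choose $y\in\tau(\Lambda)$ with $u=y-e$ topologically nilpotent. For $\Phi(Y)=3Y^2-2Y^3$, the $r$-th iterate satisfies $\Phi^{r}(y)-e\in u^{2^r}\Z[e,u]$. The ring $\Z[e,u]$ is bounded, so $e\in C$. It thus suffices to prove density in each factor. For $S^\flat[1/p]$ this is clear.

Fix $W$, and let $C_W$ be the closure of $\tau_W(\Lambda)$ in $L_W[\e]/(\e^{m_W})$. For $0\neq f\in\Lambda$, choose $g\in\Lambda$ with $fg$ close to $1$ in $L_W$. Then $1-\tau_W(fg)$ is topologically nilpotent, so $\tau_W(f)$ is a unit of $C_W$. Hence $C_W$ contains $\tau_W(F)$, and with it the closure $\widehat K_W$ of $K_W$ in $L_W$.

Let $\theta\in L_W$ be separable algebraic over $\widehat K_W$, with minimal polynomial $h$. Choose $a\in\widehat K_W[Y]$ with $ah'\equiv1\pmod h$, and put $\Psi=Y-ah$. Then $\Psi(\theta)=\theta$ and $\Psi'(\theta)=0$. For $\rho>0$ consider the norm
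$$\Big\|\sum c_i\e^i\Big\|_\rho=\max_i|c_i|\rho^i.$$
These norms are submultiplicative and define the same topology. There is $\eta>0$, depending only on the coefficients of $\Psi(\theta+Y)$, such that the iterates $\Psi^r(y)$ tend to $\theta$ whenever $\|y-\theta\|_\rho<\eta$. Take $f\in F$ with $|f-\theta|<\eta$, and then $\rho$ so small that $\|\tau_W(f)-\theta\|_\rho<\eta$. This gives $\theta\in C_W$.

Such elements $\theta$ are dense in $L_W$. In the geometric case $L_W=\kappa((\pi_W))$ with $\kappa/k$ separable algebraic. In the arithmetic case $L_W$ is finite over the completion of an unramified algebraic extension of $\Q_p$, and Krasner's lemma applies. So $L_W\subseteq C_W$. Finally, $\tau_W(X_W)=X_W+p^n\e$ gives $\e\in C_W$.
\end{proof}

\begin{Prop}\label{standard}
Let $T$ be a standard ring of type $(S,(m_W))$, and put $\m_W=\n_W\cap T$.
\begin{itemize}
\item[i)] $T$ is Noetherian, $T[1/p]=S[1/p]$, and the $p$-adic completion of $T$ is $A$.
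\item[ii)] The integral closure of $T$ is $S$, and $T/\sqrt{pT}=S/\sqrt{pS}$.
\item[iii)] $T_{\m_W}=J(W,m_W,n)$, and $T_P=S_P$ for every other prime $P$ of $T$.
\end{itemize}
\end{Prop}
\begin{proof}
i) An element of $S[1/p]$ lies in $S$ exactly when its image lies in $\widehat S$. Hence $T=\tau^{-1}(A)$. The map $\tau$ is flat, because $S\to\widehat S$ is flat and each $\tau_W$ factors through the field $F$. Apply Lemmas \ref{dense} and \ref{patch}.

ii) The map $A\to\widehat S$ is surjective with nilpotent kernel, and so is $T/pT\to S/pS$. This gives the second claim. Write $f\in S$ as $g+h$ with $g\in T$ and $h\in pS$. Then $\tau(h)$ is topologically nilpotent, so a power of $h$ lies in $T$. Thus $f$ is integral over $T$.

iii) The completion of $T_{\m_W}$ is $O_W[\e]/(\e^{m_W})$, and a Noetherian local domain is the intersection of its completion with its quotient field. Let $P$ be another prime. If $p\notin P$, use i). If $p\in P$, then $P$ comes from $S^\flat$. Given $g\in S$, take $f\in T$ close to the idempotent of $S^\flat$. Then $f\notin P$ and $fg\in T$, so $S\subseteq T_P$.
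\end{proof}

\subsection{Noetherian domains over $Z_{(p)}$}

We first examine two extreme kinds of local rings.

\begin{Lem}\label{nopoints}
Let $(R,\m)$ be a Noetherian local domain of $F$ with $p\in\m$. If its integral closure $S$ has no points, then $S$ is finite over $R$ and has normal completion.
\end{Lem}
\begin{proof}
A maximal ideal of $S$ contains a height-one prime $Q\ni p$. By (F6), $S/Q$ lies in a function field of one variable over $Z/pZ$. Each residue field of $S/Q$ embeds in that function field or in the residue field of one of its places. Hence $R/\m$ is a finitely generated field over $Z/pZ$.

Choose a finitely generated domain of $F$ inside $R$ which contains generators of $\m$ and lifts of generators of $R/\m$. Let $R_0$ be its localization at the contraction of $\m$. Then $R_0\to R/\m^r$ is surjective for every $r$, and the maximal ideal of $R_0$ generates $\m$. Let $S_0$ be the integral closure of $R_0$, and put $R_1=RS_0$. This is a finite extension of $R$, and $\widehat{S_0}\to\widehat{R_1}$ is surjective. By (F3), for each maximal ideal $\n$ of $R_1$, the completion of $(R_1)_\n$ is a quotient of a normal local domain of dimension at most $\dim R_0$.

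We claim that $\operatorname{ht}\n\geq\dim R_0$. If $R/\m$ is transcendental over $Z/pZ$, then $\dim R_0=1$ and the claim is clear. Otherwise a prime of $S$ above $\n$ has algebraic residue field. As $S$ has no points, that prime has height at least two, and so $\operatorname{ht}\n\geq2\geq\dim R_0$.

The quotient map is therefore an isomorphism. So $R_1$ has normal completion. It is then integrally closed, and $R_1=S$.
\end{proof}

\begin{Lem}\label{onepoint}
Let $R$ be a Noetherian local domain of $F$ whose integral closure is a residually algebraic DVR $W$ over $Z_{(p)}$, and suppose $\pi_W\in R$. Then there is $m\geq1$ such that, for every large $n$ and some $N$ depending on $n$,
$$p^NJ(W,m,n)\subseteq R\subseteq J(W,m,n).$$
\end{Lem}
\begin{proof}
The ring $R$ has dimension one, so $R[1/p]=F$. Its residue field $\kappa$ is algebraic over $Z/pZ$. By Cohen's structure theorem, $\widehat R$ is finite and free over a complete DVR $O_0$. In the arithmetic case we take the Witt ring of $\kappa$. In the geometric case we take $\kappa[[\pi_W]]$, using the coefficient field that contains $k$. Let $L_0$ be the quotient field of $O_0$; it contains $K_W$. Then $H=\widehat R[1/p]$ is a finite $L_0$-algebra in which $F$ is dense.

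Each residue field of $H$ is finite over $L_0$, and its valuation ring contains the image of $\widehat R$. That valuation ring restricts on $F$ to a proper valuation overring of $R$, which must be $W$. All these residue fields therefore induce the same topology on $F$. Since $F$ is dense in their product, there is only one of them. Thus $H$ is local, with residue field $L_W$.

The extension $L_W/L_0$ is separable, since it has characteristic zero or is unramified. So $L_W$ lifts to an $L_0$-subalgebra of $H$. Let $\nu$ be the nilpotent part of the image of $X_W$ in $H$. The inclusion $F\to H$ and the map $f\mapsto\sum\partial_i(f)\nu^i$, with coefficients taken in the lifted field $L_W$, agree on $K_W(X_W)$ and modulo nilpotents. By separability they are equal. The closed subalgebra $L_W[\nu]$ therefore contains $F$, so it equals $H$.

Let $m$ be the least positive integer with $\nu^m=0$. The constant terms of the elements of $\widehat R$ lie in $O_W$. Since $\widehat R$ is a finite $O_0$-module, $\widehat R\subseteq O_W[\e]$ for $\e=\nu/p^n$ and $n$ large, where $p$ is read in $L_W$. Under the identification $H=L_W[\e]/(\e^m)$, the inclusion $F\to H$ becomes $\tau_W$. Both $\widehat R$ and $O_W[\e]$ are $O_0$-lattices in $H$, so $\tau_W(p)^NO_W[\e]\subseteq\widehat R$ for some $N$. Intersecting with $F$ finishes the proof.
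\end{proof}

\begin{Thm}\label{local}
A domain $R\supseteq Z_{(p)}$ of $F$ is Noetherian if and only if some standard ring is a finite extension of $R$. The type of this standard ring is determined by $R$.
\end{Thm}
\begin{proof}
Sufficiency follows from Proposition \ref{standard} and (F2).

Let $R$ be Noetherian, with integral closure $S$. We may adjoin finitely many elements of $S$ to $R$. So we may assume that $R$ contains a model, and then $R[1/p]=S[1/p]$ by (F4). For each point $W$ of $S$, we may also assume that $R$ contains:
\begin{itemize}
\item an element of $\n_W$ which is congruent to $1$ modulo all the other height-one primes of $S$ containing $p$;
\item elements $a,b\in S$ with $b\notin\n_W$ and $\pi_W=a/b$.
\end{itemize}
Then $\n_W$ is the only prime of $S$ above the maximal ideal $P_W=\n_W\cap R$. Hence $R_{P_W}$ has integral closure $W$ and contains $\pi_W$. Let $m_W$ be given by Lemma \ref{onepoint}. For large $n$, the standard ring $T$ of type $(S,(m_W))$ contains $R$.

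Let $P\in\Ass(R/pR)$. If $P=P_W$ for some $W$, then $p^NT\subseteq R_P$ for large $N$, by Lemma \ref{onepoint}. Otherwise $S_P$ has no points, so it is finite over $R_P$ by Lemma \ref{nopoints}. As $T\subseteq S_P\subseteq R_P[1/p]$, again $p^NT\subseteq R_P$ for large $N$. There are finitely many $P$, so (F5) gives $p^NT\subseteq R$ for some $N$. Hence $T$ is finite over $R$.

Suppose that $T$ and $T'$ are standard and finite over $R$. They have the same integral closure $S$, and $p^NT'\subseteq T$ for some $N$. Assume $m'_W<m_W$ for some $W$. Apply Lemma \ref{dense}, taking at each point the larger of the two multiplicities. We find $g\in S[1/p]$ for which $\partial_{m'_W}(g)$ has arbitrarily negative value at $W$, while all the other coordinates of $\tau(g)$ are arbitrarily close to $0$. Such a $g$ lies in $p^NT'$ and not in $T$, a contradiction. By symmetry the multiplicities agree.
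\end{proof}

\subsection{The global classification}

The next proposition shows that the Krull property of the integral closure is the only condition linking different primes.

\begin{Prop}\label{glue}
Let $D$ be a model and $S$ a Krull overring of $D$. For each $p$, let $R_p$ be a Noetherian overring of $D_{(p)}$ with integral closure $S_{(p)}$. Then $R=\bigcap_pR_p$ is Noetherian, $R_{(p)}=R_p$ for all $p$, and the integral closure of $R$ is $S$.
\end{Prop}
\begin{proof}
By (F4), each $R_p[1/p]$ equals $\Lambda=S\otimes_ZK$. Given $0\neq g\in D$, call $p$ \emph{good} for $g$ if $D_{(p)}$ is regular and no height-one prime of $D$ or of $S$ contains both $p$ and $g$. All but finitely many $p$ are good.

We claim that, if $p$ is good, then $g$ lies in no $P\in\Ass(R_p/pR_p)$. Suppose it does. Then $\m=P\cap D$ has height two, and $(R_p)_P$ dominates the regular local ring $D_\m$. The integral closure $S'$ of $(R_p)_P$ is a localization of $S$. A height-one prime of $S'$ cannot contain both $p$ and $g$, so it contracts to a height-one prime of $D_\m$. Thus $S'$ is an intersection of localizations of $D_\m$ at height-one primes. As $D_\m$ is a UFD, $S'$ is a ring of fractions of $D_\m$. No element of $\m$ is a unit of $S'$, so $S'=D_\m$. Then $(R_p)_P=D_\m$ has depth two, contrary to the choice of $P$. This proves the claim.

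Write an element $f\in\Lambda$ as $a/g$ with $a,g\in D$. By the claim and (F5), $f\in R_p$ whenever $p$ is good for $g$. At each remaining prime, a power of $p$ multiplies $f$ into $R_p$. It follows that $R_{(p)}=R_p$ for all $p$, and hence that $S$ is the integral closure of $R$.

By Cohen's theorem, it remains to show that each nonzero prime $\q$ of $R$ is finitely generated. If $\q$ contains some $p$, this holds because $R/pR=R_p/pR_p$ is Noetherian. Otherwise let $\q_0=\q\cap D$. This is a height-one prime, and $\q\Lambda=\q_0\Lambda$ by (F4).

Take $0\neq g\in\q_0$, and let $p$ be good for $g$. Locally, $\q_0D_{(p)}$ is generated by a divisor $h$ of $g$. By the claim, $h$ is a non-zero-divisor modulo $p$ in the corresponding localization of $R_p$. So $p$ is a non-zero-divisor modulo $h$ there. Thus $R_p/\q_0R_p$ has no $p$-torsion, and
$$\q_0R_p=\q_0\Lambda\cap R_p=\q R_p.$$
At the finitely many other primes, $\q R_p$ is finitely generated. Hence $\q$ is finitely generated.
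\end{proof}

\begin{Thm}\label{main}
Let $R$ be a domain of $F$ with integral closure $S$. Then $R$ is Noetherian if and only if the following hold:
\begin{itemize}
\item[i)] $S$ is a Krull domain;
\item[ii)] there are integers $m_W\geq1$, indexed by the points of $S$, such that for each $p$ some standard ring of type $(S_{(p)},(m_W))$ is a finite extension of $R_{(p)}$.
\end{itemize}
The integers $m_W$ are determined by $R$. Every Krull domain $S$ of $F$, with any family $(m_W)$ of positive integers, arises from a Noetherian domain of $F$.
\end{Thm}
\begin{proof}
Necessity and uniqueness follow from (F1) and Theorem \ref{local}. Assume i) and ii), and let $R'\subseteq S$ be a finite extension of $R$ containing a model. Each $R_{(p)}$ is Noetherian, and hence so is each $R'_{(p)}$. By Proposition \ref{glue}, $R'$ is Noetherian, and by (F2) so is $R$.

Given $S$ and $(m_W)$, choose a model $D\subseteq S$. For each $p$, take a standard ring of the required type with $n$ so large that it contains $D$. Proposition \ref{glue} applies to these rings.
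\end{proof}

For overrings of a model, such as $\Z[X]$ or $k[t,X]$, the finite extensions can be made explicit.

\begin{Thm}\label{overrings}
Let $D$ be a model and $S$ a Krull overring of $D$. The map $R\mapsto(R_{(p)})_p$ is a bijection from the Noetherian overrings of $D$ with integral closure $S$ to the families of rings $(R_p)_p$ such that, for each $p$:
\begin{itemize}
\item[i)] $D_{(p)}+p^NT\subseteq R_p\subseteq T$ for some $N$ and some standard ring $T$ with integral closure $S_{(p)}$;
\item[ii)] $S_{(p)}/Q$ is a finite $R_p$-module for each height-one prime $Q$ of $S_{(p)}$ containing $p$.
\end{itemize}
\end{Thm}
\begin{proof}
By Theorem \ref{local} and Proposition \ref{glue}, it suffices to show that, for $D_{(p)}\subseteq R_p\subseteq T$, conditions i) and ii) hold exactly when $T$ is finite over $R_p$.

If $T$ is finite, then $T[1/p]=R_p[1/p]$ by (F4), which gives i). Condition ii) follows from Proposition \ref{standard}, ii). Conversely, $T/p^NT$ has a finite filtration with factors $T/P$, where $P$ is a prime containing $p$. Each factor is a quotient of some $S_{(p)}/Q$. So $T/p^NT$ is finite over $R_p$ by ii), and $T$ is finite over $R_p$ by i).
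\end{proof}

\begin{Cor}\label{fibres}
Let $R$ be a Noetherian domain of $F$.
\begin{itemize}
\item[i)] $R_{(p)}$ has finite integral closure if and only if $m_W=1$ for all points $W$ over $p$.
\item[ii)] For each prime $P$ of $R$, every local ring of $\widehat{R_P}\otimes_RF$ is regular of dimension at most one, or isomorphic to some $L_W[\e]/(\e^{m_W})$.
\end{itemize}
\end{Cor}
\begin{proof}
The ring $S_{(p)}$ is standard with all multiplicities equal to one, so i) follows from Theorem \ref{local}.

For ii), choose $p$ with $P\cap Z\subseteq pZ$, and a standard ring $T$ finite over $R_{(p)}$. Then $\widehat{R_P}\otimes F$ is the product of the rings $\widehat{T_\n}\otimes F$, for $\n$ above $P$. If $\n=\m_W$, this ring is $L_W[\e]/(\e^{m_W})$. If $p\notin\n$, then $T_\n$ is a DVR or a field. In the remaining case $\widehat{T_\n}$ is normal of dimension at most two, by Proposition \ref{standard} and Lemma \ref{nopoints}. It is then regular outside its maximal ideal.
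\end{proof}

We recall from \cite{APZ,IZ} that every closed subfield $L$ of $\C_p$ is the closure of $\Q_p(\beta)$ for some $\beta$, called a \emph{generic element} of $L$. We may take $\beta\in\O_p$ and transcendental over $\Q$. If $L$ is discretely valued, evaluation at $\beta$ defines a residually algebraic DVR $W$ of $\Q(X)$ with $L_W=L$.

\begin{Cor}
Let $A$ be a one-dimensional complete Noetherian local ring with residue field algebraic over $\F_p$. Then $A$ is the completion of a Noetherian local domain with quotient field $\Q(X)$ if and only if $p$ is a non-zero-divisor of $A$ and $A[1/p]$ is a principal ideal ring.
\end{Cor}
\begin{proof}
Necessity follows from the flatness of completion and Corollary \ref{fibres}. Conversely, $A$ is finite and free over the Witt ring of its residue field. Hence $A[1/p]\cong\prod_jL_j[\e]/(\e^{m_j})$ topologically, for discretely valued closed subfields $L_j$ of $\C_p$. Choose generic elements $\beta_j$ of $L_j$ with distinct valuations, multiplying by powers of $p$ if needed. They define distinct DVRs $W_j$.

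By Lemma \ref{dense} for $S=\bigcap_jW_j$, the map $X\mapsto(\beta_j+\e)_j$ embeds $\Q(X)$ densely in $A[1/p]$. By Lemma \ref{patch}, $R=\Q(X)\cap A$ is Noetherian with $p$-adic completion $A$. Since $R[1/p]$ is a field, every nonzero prime of $R$ contains $p$. So $R$ is local, with completion $A$.
\end{proof}

\begin{Rem}\label{sharp}
Corollary \ref{fibres}, ii) fails for $\Q(X,Y)$. Let $\alpha,\beta\in\Z_p$ be algebraically independent over $\Q$, and let $A=\Z_p[\e_1,\e_2]/(\e_1,\e_2)^2$. Apply Lemma \ref{patch} to the map $X\mapsto\alpha+\e_1$, $Y\mapsto\beta+\e_2$. We obtain a Noetherian local domain with completion $A$. As in \cite{FR}, its generic formal fibre is not Gorenstein.
\end{Rem}

\section{Polynomial Noetherian domains}\label{poly}

Now let $Z=\Z$ and $F=\Q(X)$. By \cite[Theorems A and B]{CP}, the Krull domains between $\Z[X]$ and $\Q[X]$ are the rings
$$S=\{f\in\Q[X]\mid f(E_p)\subseteq\O_p\text{ for all }p\},$$
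where the family $(E_p)_p$ is \emph{admissible} in the following sense.
\begin{itemize}
\item Each $E_p\subseteq\O_p$ is a finite, possibly empty, union of balls $\{v_p(x-a)\geq\delta\}$ with $\delta\in\Q_{\geq0}$, and of points $\alpha$ transcendental over $\Q$ with $\Q_p(\alpha)$ finitely ramified. None of these is contained in a conjugate of another.
\item Every nonzero $g\in\Z[X]$ takes only unit values on $E_p$, for all but finitely many of the primes $p$ with $E_p\neq\O_p$.
\end{itemize}
The height-one primes of $S$ containing $p$ correspond to the balls and the points of $E_p$. The latter are the points of $S$ in our sense. We write $k_\alpha$ for the residue field of $\Q_p(\alpha)$.

\begin{Thm}\label{polynoeth}
A ring $R$ with $\Z[X]\subseteq R\subseteq\Q[X]$ is Noetherian if and only if it is obtained as follows. Choose an admissible family $(E_p)_p$, an integer $m_\alpha\geq1$ for each of its points, and integers $n_p,N_p\geq0$. Put
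$$T_p=\Big\{f\in\Q[X]\ \Big|\ f(E_p)\subseteq\O_p,\ \ p^{in_p}\frac{f^{(i)}(\alpha)}{i!}\in\O_p\text{ for each point $\alpha$ of $E_p$ and }i<m_\alpha\Big\}.$$
Then $R=\bigcap_pR_p$, where $R_p$ is a ring between $\Z_{(p)}[X]+p^{N_p}T_p$ and $T_p$ such that:
\begin{itemize}
\item[i)] on each ball of $E_p$, some $f\in R_p$ is non-constant modulo the maximal ideal of $\O_p$;
\item[ii)] for each point $\alpha$ of $E_p$, the field $k_\alpha$ is finite over the field of residues of the values $f(\alpha)$, $f\in R_p$.
\end{itemize}
The balls and points, up to conjugation, and the integers $m_\alpha$ are determined by $R$.
\end{Thm}
\begin{proof}
The $T_p$ are the standard rings attached to $S$, so we only need to translate condition ii) of Theorem \ref{overrings}. If $Q$ corresponds to a point $\alpha$, then $S_{(p)}/Q=k_\alpha$. Suppose $Q$ corresponds to a ball $a+c\,\O_p$, with $a,c$ algebraic over $\Q_p$. Reducing $f(a+cY)$ embeds $S_{(p)}/Q$ as a non-constant subring of $\kappa[Y]$, with $\kappa$ a finite field. Such a ring is finite over a subring exactly when that subring contains a non-constant polynomial. Uniqueness follows from Theorem \ref{main} and \cite[Theorem A]{CP}.
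\end{proof}

\begin{Rem}
The polynomial Dedekind domains of \cite{Per2} are the case with no balls, all $m_\alpha=1$, and $R_p=T_p$. Two classical pathologies appear with very simple data. Let $\alpha\in p+p^2\Z_p$ be transcendental over $\Q$. The ring
$$\{f\in\Q[X]\mid f(\alpha),f'(\alpha)\in\Z_p\}$$
is Noetherian of dimension one, and its integral closure is not finite, as in Akizuki's example. The ring
$$\{f\in\Z_{(p)}[X/p^2]\mid f(\alpha)\in f(0)+p\Z_p\}$$
is also Noetherian. A height-one maximal ideal of its finite integral closure lies over a height-two maximal ideal. So it is not universally catenary, as in Nagata's example.
\end{Rem}

The class groups of the polynomial Dedekind and Krull domains are the countable direct sums of cyclic groups (\cite{Per1,Per2,CP}). For general Noetherian rings, the quasicyclic groups $\Z(p^\infty)$ appear as well.

\begin{Thm}\label{picard}
If $R$ is a Noetherian ring between $\Z[X]$ and $\Q[X]$, then $\Pic(R)$ is a countable direct sum of cyclic and quasicyclic groups.

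Conversely, let $G$ be such a group. Then $G$ is a direct summand of $\Pic(R)$ for some one-dimensional Noetherian ring $R$ in this interval. If there are infinitely many $p$ such that $G$ contains no copy of $\Z(p^\infty)$, we can take $\Pic(R)\cong G$.
\end{Thm}
\begin{proof}
Let $\I(R)$ be the group of invertible fractional ideals $I$ with $I\Q[X]=\Q[X]$. Then $\Pic(R)$ is the quotient of $\I(R)$ by the image of $\Q^*$. Localization gives an injection $\I(R)\to\bigoplus_p\I(R_{(p)})$. It is surjective, because an invertible ideal of $R_{(p)}$ containing a power of $p$ contracts to an invertible ideal of $R$ which is trivial at the other primes. Hence
$$\Pic(R)=\bigoplus_p\Pic(R_{(p)}).$$

Fix $p$, and let $T$ be a standard ring finite over $R_{(p)}$. The $r$ essential valuations of $S$ over $p$ define a homomorphism $\I(T)\to\Z^r$. By Proposition \ref{standard}, iii), its kernel $\Delta$ embeds in $\bigoplus_WW^*/T_{\m_W}^*$. This embedding is onto, since each $\m_W$ is maximal of height one. By Lemma \ref{dense}, computing modulo $\e^{m_W}$,
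$$W^*/T_{\m_W}^*\cong(1+\e L_W[\e])/(1+\e O_W[\e])\cong(L_W/O_W)^{m_W-1}.$$
For the last isomorphism, filter by the powers of $\e$; the factors $L_W/O_W$ are divisible, so the filtration splits. Thus $\Delta$ is a divisible $p$-group, and $\Pic(T)$ is the direct sum of $\Delta$ and a finitely generated group. If $E_p$ has no balls, then $\I(T)\to\Z^r$ is onto, and
\begin{equation}\label{picT}
\Pic(T)\cong\Z^r/\Z\cdot(e_W)_W\ \oplus\ \bigoplus_W(L_W/O_W)^{m_W-1},
\end{equation}
where $e_W$ is the ramification index of $W$.

Let $\cc=p^NT\subseteq R_{(p)}$. The conductor square gives an exact sequence (\cite[Chapter IX, \S5]{Bass})
$$(T/\cc)^*\to\Pic(R_{(p)})\to\Pic(T)\oplus\Pic(R_{(p)}/\cc)\to\Pic(T/\cc).$$
The quotients of $T/\cc$ and of $R_{(p)}/\cc$ by their minimal primes are algebraic extensions of $\F_p$, or subrings of $\kappa[Y]$ with $\kappa$ finite. The latter are finitely generated. So, modulo nilpotents, each of the two rings is a finite product of fields and of a finitely generated $\F_p$-algebra of dimension at most one. Their Picard groups are therefore finite. The image of $\Pic(R_{(p)})$ in the sequence has finite index, so it is the direct sum of $\Delta$ and a finitely generated group.

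Say that a torsion group has property (P) if each primary component is the direct sum of a bounded group and a divisible group. This property passes to quotients. It also passes to extensions $0\to H'\to H\to H''\to0$ of $\ell$-groups. Indeed, after splitting off the divisible part of $H'$, we may assume that $\ell^aH'=0$ and that $\ell^bH''$ is divisible. Let $H_1$ be the preimage of $\ell^bH''$. Then $\ell^aH_1$ is a quotient of $H_1/H'$, so it is divisible, and it contains $\ell^{a+b}H$.

The group $(T/\cc)^*$ has a bounded $p$-subgroup whose quotient embeds in $(\overline{\F}_p^{\,*})^r$. So it has (P). It follows that the torsion subgroup of $\Pic(R_{(p)})$ has (P), with free quotient of finite rank. Bounded groups are direct sums of cyclic groups, and $\Pic(R)$ is countable. This proves the first assertion.

For the converse we use only points, and take $R_p=T_p$. We choose each point of the form $\lfloor\log p\rfloor+p^j\beta$, with $j\in\{1,2\}$ and $\beta$ a generic element of a discretely valued closed subfield $L$ of $\C_p$. The two values of $j$ give non-conjugate points. For $0\neq g\in\Z[X]$ we have $0<|g(\lfloor\log p\rfloor)|<p$ for large $p$, so the family is admissible. By \eqref{picT}, at any given prime we can realize the following groups.
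\begin{center}
\begin{tabular}{cccc}
points & $L$ & $m$ & $\Pic(T_p)$\\ \hline
one & ramification index $e$ & $1$ & $\Z/e\Z$\\
two & $\Q_p$ & $1$ & $\Z$\\
one & $\Q_p$ & $d+1$ & $\Z(p^\infty)^d$\\
one & unramified, infinite residue field & $2$ & $\Z(p^\infty)^{(\N)}$\\
two & ramification index $e$, infinite residue field & $2$ & $\Z\oplus\Z/e\Z\oplus\Z(p^\infty)^{(\N)}$
\end{tabular}
\end{center}
Using the last row at every prime, with each $e$ occurring infinitely often, gives a Picard group that has $G$ as a direct summand. Under the additional hypothesis, use the third or fourth row at each prime $p$ for which $G$ contains $\Z(p^\infty)$. Then assign the cyclic summands of $G$ to distinct remaining primes by the first two rows, and use $e=1$ at any primes left over.
\end{proof}

\begin{Rem}
We have not determined whether the additional hypothesis in Theorem \ref{picard} can be dropped. The group $\Q/\Z\oplus\Z/2\Z$ is not covered by the construction.
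\end{Rem}

\end{document}
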